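# Harmonic functions determined by their nodal cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greilhuber proved that the harmonic functions vanishing on a generic harmonic quadratic cone in $\mathbb R^d$, $d\ge3$, form a two-dimensional space. We determine the generic dimension in every higher degree: it is one. We give explicit examples with integer coefficients in all these degrees and dimensions. We also strengthen the quadratic theorem to cover all nondegenerate quadratic cones, harmonic or not, outside a countable union of subvarieties of codimension two.

## 1. Introduction

Throughout, $d\ge 3$. For a real homogeneous polynomial $f$ on $\mathbb R^d$, let $V(f)$ be the space of germs at $0$ of real harmonic functions vanishing on the cone $\{f=0\}$. Let $\mathcal H_k$ be the space of real homogeneous harmonic polynomials of degree $k$. Call a nonzero $h\in\mathcal H_k$ **rigid** if $V(h)=\mathbb Rh$.

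### Previous results

Agranovsky and Krasnov [AK] conjectured that $0<\dim V(q)<\infty$ for some quadratic form $q$. Greilhuber [G] proved this. Put $q_\lambda=\sum\lambda_jx_j^2$. He showed that
$$V(q_\lambda)=\operatorname{span}\{q_\lambda,\ x_1\cdots x_d\,q_\lambda\}\tag{1}$$
for all $\lambda$ in the hyperplane $\sum\lambda_j=0$ outside a countable union of proper algebraic subsets. This yields rigid polynomials $x_1\cdots x_d\,q_\lambda$ in the single degree $d+2$. It yields no example with algebraic coefficients.

The circular cone $x_1^2+x_2^2=2x_3^2$ has been studied arithmetically by Mangoubi and Weller Weiser [MW] and by Nguyen-Dang [N]. They restrict the spherical harmonics that can vanish on it, but do not prove finiteness. The recent results on Stieltjes' conjecture [D, KM] concern zonal harmonics only. To my knowledge, no $f$ with algebraic coefficients was known to satisfy $0<\dim V(f)<\infty$.

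### New results

**Theorem 1.** For every $d\ge3$ and $k\ge3$, every $h\in\mathcal H_k$ outside a countable union of proper algebraic subsets defined over $\mathbb Q$ is rigid.

**Theorem 2.** For every $d\ge3$ and $k\ge 3$ there is an explicit rigid $h\in\mathcal H_k\cap\mathbb Z[x]$. If $d\ge4$ or $k=3$, a whole congruence class modulo $16$ in this lattice consists of rigid polynomials. In these cases a positive proportion of the lattice is rigid, and the rational rigid polynomials are dense in $\mathcal H_k$.

For example, the following polynomials are rigid:
$$x_1x_2x_3+8\big(x_1^3+x_2^3-3(x_1+x_2)x_3^2\big)\qquad(d=3),$$
$$x_3(3x_1^2x_2-x_2^3)+x_1^4-6x_1^2x_2^2+x_2^4\qquad(d=3),$$
$$x_1x_2x_3+2\Big(3x_1^2x_2-x_2^3+x_4(x_1^2-x_2^2)+x_1\sum_{j=4}^{d-1}x_jx_{j+1}\Big)\qquad(d\ge4).$$

**Theorem 3.** There is a countable union $\mathcal E\subset\mathbb P^{d-1}$ of algebraic sets of codimension at least two, defined over $\mathbb Q$, with the following property. Let $q_\lambda$ be real, nondegenerate and indefinite, with $[\lambda]\notin\mathcal E$.

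- If $\sum\lambda_j\ne0$, then $\dim V(q_\lambda)\le1$.
- If $\sum\lambda_j=0$, then (1) holds.

For $d=3$ this applies whenever some ratio $\lambda_i/\lambda_j$ is transcendental.

The second alternative is Greilhuber's theorem, here proved without WKB estimates. The first is new. Quadrics with $V\neq0$ lie on infinitely many hypersurfaces, and Theorem 3 gives the generic dimension on all of them, whereas [G] treats one.

Codimension two is optimal. If $\lambda_1=\lambda_2=-\frac14\sum_{j\ge3}\lambda_j\neq 0$, then $\sum\lambda_j\ne0$, yet $x_1q_\lambda$ and $x_2q_\lambda$ are both harmonic.

**Corollary 4.** Let $L$ be a second-order elliptic operator with smooth real coefficients and principal part $\Delta$ at $0$. Suppose $Lu=0$ and $u=h+O(|x|^{k+1})$, with $h\in\mathcal H_k$ rigid. Then every solution germ at $0$ that vanishes on $u^{-1}(0)$ is a constant multiple of $u$.

I do not settle the circular cone or any other rational harmonic quadric. Nor do I prove the density statement when $d=3$ and $k\ge4$.

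## 2. Reductions

We use two standard facts; see [G, §2] and [LM].

- A harmonic germ vanishes on a cone if and only if all its homogeneous terms do (Armitage).
- A polynomial vanishing on the zero set of a nonzero $h\in\mathcal H_k$ is divisible by $h$ (Murdoch). The same holds for a nondegenerate indefinite quadratic form, since it is irreducible and changes sign.

Thus $h$ is rigid if and only if, for every $n\ge1$, the map $r\mapsto\Delta(hr)$ is injective on forms of degree $n$. For rational $h$ it suffices to test rational $r$.

For each $n$, failure of injectivity is an algebraic condition on $h$ over $\mathbb Q$. One rigid example shows that all these conditions are proper. Hence **Theorem 2 implies Theorem 1**. Theorem 2 follows from Propositions 6, 7 and 8 below by clearing denominators.

*Proof of Corollary 4.* Let $v\ne0$ be such a germ. By Aronszajn's strong unique continuation theorem [A], it has a first nonzero Taylor term $H$, which is harmonic.

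The polynomial $h$ changes sign near each of its zeros. So each zero of $h$ is a limit of zeros of $\tau^{-k}u(\tau x)$ as $\tau\downarrow0$. Therefore $H$ vanishes on $\{h=0\}$, and $H=ch$. If $v-cu$ were nonzero, the same argument would show that it has order exactly $k$, which is false. ∎

From now on, $y_i=x_i^2$, and $\epsilon$ denotes an element of $\{0,1\}^d$. Every polynomial is uniquely a sum $\sum_\epsilon x^\epsilon\varphi_\epsilon(y)$.

## 3. Rigidity for $d\ge4$

The prime $2$ was used for Legendre functions in [MW]. We use it in a different way, through the heat operator in several variables.

### 3.1. The heat operator modulo 2

For a rational polynomial $f$, let $\|f\|$ be the largest $2$-adic absolute value of its coefficients. This norm is multiplicative by Gauss's lemma. Call $f$ *integral* if $\|f\|\le1$. Write $f\equiv g\pmod{2^a}$ if $2^{-a}(f-g)$ is integral. Put $\|\nabla f\|=\max_i\|\partial_i f\|$, where $\partial_i=\partial/\partial x_i$.

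Define a linear map $U$ by
$$U(x^\epsilon y^a)=\frac{x^\epsilon y^a}{\prod_i(2a_i+2\epsilon_i-1)!!},\qquad (-1)!!=1 .$$
It is an isometry, and it is the identity modulo $2$ on integral polynomials. Differentiation gives
$$\Delta U(x^\epsilon\varphi)=2U\Big(x^\epsilon\sum_i\partial\varphi/\partial y_i\Big).$$
So $U(x^\epsilon\varphi)$ is harmonic exactly when $\varphi$ is *translation invariant*, meaning a polynomial in the differences $y_i-y_j$.

Let $T=e^{t\Delta/2}:\mathbb Q[x]\to\mathbb Q[x,t]$. In one variable,
$$Tx^n=\sum_j\binom n{2j}(2j-1)!!\,t^jx^{n-2j}.$$
So $T$ preserves integrality and the parity in each variable. Put $Y_i=y_i+t$. Since $\binom{2a}{2j}\equiv\binom{2a+1}{2j}\equiv\binom aj\pmod 2$, integral $\varphi$ satisfy
$$T\big(x^\epsilon\varphi(y)\big)\equiv x^\epsilon\varphi(Y)\pmod2 .\tag{2}$$

For harmonic $f$, the product rule gives
$$T(fr)=f\,Tr+B(f,r),\qquad B(f,r):=\sum_{\alpha\ne0}t^{|\alpha|}\,\frac{\partial^\alpha f}{\alpha!}\;T\partial^\alpha r .\tag{3}$$
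The resulting estimate is uniform in the degree of $r$:
$$\|B(f,r)\|\le\|f\|\,\|\nabla r\|.\tag{4}$$

Fix $m\le d$ and put $p=x_1\cdots x_m$. Call a polynomial *$p$-even* if it is even in each of $x_1,\dots,x_m$, and *$p$-odd* if it is odd in each of them. The $p$-even and $p$-odd parts of a polynomial are the sums of its monomials of these types.

**Lemma 5.** Let $\delta\in\{2,8\}$. Let $h=h_0+\delta h_1$ be harmonic, where $h_0$ is its $p$-odd part, $\|h_0\|=1$ and $\|h_1\|\le1$. Suppose that $\|\nabla r\|=1$ and $B(h,r)=hZ$ with $Z\in\mathbb Q[x,t]$. Write
$$r=r_0+\delta r_1,\qquad Z=Z_0+\delta Z_1,$$
where $r_0,Z_0$ are the $p$-even parts. Then $r_1,Z_0,Z_1$ are integral, and in $\mathbb F_2[x,t]$,
$$B(h_0,r_0)=h_0Z_0,\qquad p\ \big|\ T(h_0r_1)+B(h_1,r_0)+h_1Z_0 .\tag{5}$$

*Proof.* Both $h_0$ and $h_1$ are harmonic. By (4), $Z$ is integral. Hence so are $\nabla r_0$, $Z_0$, $\delta\nabla r_1$ and $\delta Z_1$. Put $R_{ij}=B(h_i,r_j)-h_iZ_j$. Then
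$$R_{00}+\delta(R_{01}+R_{10})+\delta^2R_{11}=0 .\tag{6}$$
Here $R_{00}$ is $p$-odd, while $R_{01}$ and $R_{10}$ have no $p$-odd part. Also $R_{10}$ and $\delta R_{11}$ are integral. It follows that $R_{00}\equiv0\pmod 2$ and that $R_{01}$ is integral. By (3),
$$T(h_0r_1)=R_{01}+h_0(Tr_1+Z_1).\tag{7}$$

Suppose $\|r_1\|>1$, and rescale $h_0r_1$ to a polynomial $f$ of norm one. By (7), $p$ divides $Tf$ in $\mathbb F_2[x,t]$. Every component $x^\epsilon\varphi(y)$ of $f$ has $\epsilon_i=0$ for some $i\le m$. By (2), $\varphi(Y)$ vanishes modulo $2$ when $y_i=0$. But $Y_1,\dots,Y_d$ remain algebraically independent after this substitution. So $\varphi\equiv0$ for every component, contradicting $\|f\|=1$.

Thus $r_1$ is integral. Then $h_0Z_1=B(h_0,r_1)-R_{01}$ is integral, and so are $Z_1$ and $R_{11}$. Now (6) gives $R_{01}+R_{10}\equiv0\pmod2$. Together with (7), this proves (5). ∎

### 3.2. The examples

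Let $d\ge4$ and $k\ge3$. Take $m=3$ if $k$ is odd and $m=4$ if $k$ is even. Put
$$A=(y_1-y_2)^{(k-m)/2},\qquad Q=\sum_{j=m+1}^{d-1}x_jx_{j+1},$$
$$w=\begin{cases}(y_1-y_2)(x_2+x_4)+x_1Q,&m=3,\\[2pt] (y_1-y_2)(y_1-y_3)+x_3x_4(y_1-y_4)+x_1x_5(y_1-y_2)+x_1x_2Q,&m=4.\end{cases}$$
The term containing $x_5$ is omitted if $d=4$. The polynomial $h^*=U\big(A(p+2w)\big)$ is an integral element of $\mathcal H_k$.

**Proposition 6.** Every rational $h\in\mathcal H_k$ with $h\equiv h^*\pmod4$ is rigid.

*Proof.* Since $w$ has no $p$-odd part, $h=h_0+2h_1$ as in Lemma 5, with $h_0\equiv Ap$ and $h_1\equiv Aw$ modulo $2$. Suppose $H=hr$ is harmonic, with $r$ rational, homogeneous and nonconstant.

**Step 1: normalization.** For $j\geq1$, the polynomial $|x|^{2j}h$ is not harmonic. So $r$ is not radial, and $Lr\ne0$ for some $L=x_a\partial_b-x_b\partial_a$. For every $j\ge0$,
$$\|\nabla(|x|^{2j}r)\|\ge\|Lr\|,\qquad \big\||x|^{2j}r\big\|=\|r\|.$$
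Moreover $H$ divides $T(|x|^{2j}H)$, because $\Delta(|x|^{2j}H)$ is a constant multiple of $|x|^{2j-2}H$.

If $\deg r$ is even, replace $r$ by $|x|^{2j}r$, choosing $\deg r+2j$ divisible by a large power of $2$. In either case, rescale $r$. The product $hr$ need no longer be harmonic, but with $n=\deg r$ we have
$$\|\nabla r\|=1,\qquad h\mid B(h,r),\qquad n\text{ is odd or }\|nr\|<1 .\tag{8}$$

**Step 2: an equation over $\mathbb F_2$.** Apply Lemma 5. Write $r_0=r_e+s$, where $r_e$ is the part lying in $\mathbb Q[y]$. Each monomial of $s$ has an odd exponent, so $s$ is integral. Also $\partial_ir_e=x_ig_i(y)$ with $g_i$ integral.

Work modulo $2$ from now on. Put
$$G_i=g_i(Y),\qquad \Sigma=G_1+\dots+G_m,\qquad S=Ts .$$
Define operators $E$ and $D$ by
$$E(x^\epsilon\varphi)=\Big(\sum_i\epsilon_iG_i\Big)x^\epsilon\varphi,\qquad D(x^\epsilon\varphi)=x^\epsilon\sum_iG_i\frac{\partial\varphi}{\partial y_i}.$$

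The only derivatives of $r_e$ of positive order that survive modulo $2$ are $\partial_ir_e=x_ig_i$ and $\partial_i^2r_e=g_i$. Hence, for integral $f$,
$$B(f,r_e)=tEf+t^2Df .$$
By (2), $T$ commutes with multiplication by $A$, and $T(ps)=pS$. So (3) gives
$$B(h_0,s)=0,\qquad B(h_1,s)=A\big(T(ws)+wS\big).$$

The first relation in (5) now reads $AZ_0=tA\Sigma+t^2DA$. Substitute this into the second relation. The terms containing $DA$ cancel. Since $A$ is coprime to $p$, we obtain
$$p\ \big|\ T(pr_1+ws)+\Theta,\qquad \Theta:=wS+t(E+\Sigma)w+t^2Dw .$$

Use $Y_1,\dots,Y_d,t$ as independent variables in place of $y_1,\dots,y_d,t$. By (2), the coefficient of $x^\epsilon$ in $T(pr_1+ws)$ does not depend on $t$. The condition $y_i=0$ means $t=Y_i$. Therefore:

> $(*)$ The coefficient of $x^\epsilon$ in $\Theta$ takes the same value at all points $t=Y_i$ with $i\le m$ and $\epsilon_i=0$.

Regard $S$ as a vector over $\mathbb F_2(Y)$ in the basis of squarefree monomials in $x_{m+1},\dots,x_d$. Let $e_j$ insert the factor $x_j$ and let $\iota_j$ delete it, each giving zero when this is impossible. Multiplication by $x_j$ is then $e_j+(Y_j+t)\iota_j$. We have $\iota_je_j+e_j\iota_j=1$, and operators with different indices commute.

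An equation $\iota_jS=cx_j$ with scalar $c$ forces both sides to vanish, because its left side does not contain $x_j$.

We split $\Theta$ into classes according to parity in $x_1,\dots,x_m$. Each class is named by the corresponding squarefree monomial.

**Step 3: the first coordinates.** Let $m=3$. The class $1$ is
$$(Y_1+Y_2)\big(x_4S+t(G_4+\Sigma)x_4\big)+t^2(G_1+G_2)x_4 .$$
It has degree at most two in $t$ and takes equal values at three points, so it is constant in $t$. Hence $G_1=G_2$ and $\iota_4S=(G_4+\Sigma)x_4$. It follows that $\iota_4S=0$ and $G_4=G_3$.

The class $x_2$ now has coefficient $(Y_1+Y_2)\big(S+t(G_1+G_3)\big)$. By $(*)$, $G_1=G_3$.

Let $m=4$, and put $\varphi=(y_1+y_2)(y_1+y_3)$. The class $1$ is $\varphi S+t\Sigma\varphi+t^2D\varphi$, and it must be constant in $t$. Hence
$$\Sigma=0,\qquad (G_1+G_2)(Y_1+Y_3)=(G_1+G_3)(Y_1+Y_2).$$
The class $x_3x_4$ has coefficient $(Y_1+Y_4)\big(S+t(G_1+G_2)\big)+t^2(G_1+G_4)$. Comparing $t=Y_1$ with $t=Y_2$ gives
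$$(G_1+G_2)(Y_1+Y_4)=(G_1+G_4)(Y_1+Y_2).$$
Thus $G_1+G_i=c(Y_1+Y_i)$ for $i\le4$, with a single $c\in\mathbb F_2(Y)$. Summing gives $0=\Sigma=c(Y_1+\dots+Y_4)$. So $G_1=\dots=G_4$.

If $d\ge5$, the class $x_1$ now has coefficient $(Y_1+Y_2)\big(x_5S+t(G_1+G_5)x_5\big)$. This gives $\iota_5S=0$ and $G_5=G_1$.

In both cases $G_1=\dots=G_m$. If $d>m$, then also $G_{m+1}=G_1$ and $\iota_{m+1}S=0$.

**Step 4: the remaining coordinates.** Suppose $d\ge m+2$. The class $x_1\cdots x_{m-2}$ has coefficient
$$QS+t\sum_{j=m+1}^{d-1}(G_j+G_{j+1})x_jx_{j+1}.$$
Its divided difference at $t=Y_{m-1},Y_m$ vanishes. Thus, for certain scalars $c_j$,
$$\sum_{j=m+1}^{d-1}\Big[(e_j\iota_{j+1}+e_{j+1}\iota_j+c_j\iota_j\iota_{j+1})S+(G_j+G_{j+1})x_jx_{j+1}\Big]=0 .$$
Let $m<l<d$, and suppose that $\iota_jS=0$ and $G_j=G_1$ for $m<j\le l$. Applying $\iota_l$ gives
$$\iota_{l+1}S=(G_l+G_{l+1})x_{l+1},$$
so both sides vanish. By induction, all $G_j$ are equal and all $\iota_jS$ vanish.

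**Step 5: conclusion.** The vector $S$ has no component along the monomial $1$, so $S=0$. Hence $s\equiv0$, and $\nabla r\equiv g_1x\pmod2$.

If $n$ is odd, then $r_e=0$, so $g_1=0$. Otherwise Euler's identity and (8) give $g_1|x|^2\equiv nr\equiv0$. In both cases $\nabla r\equiv0\pmod 2$, contradicting (8). ∎

## 4. Cubics in $\mathbb R^3$

**Proposition 7.** Let $h_1=\sum_{j=1}^3x_jL_j(y)$ be an integral harmonic cubic whose coefficients of $x_1^3$ and $x_2^3$ are $2$-adic units. Then $h=c\,x_1x_2x_3+8h_1$ is rigid for every rational $2$-adic unit $c$.

*Proof.* We may assume $c=1$. Suppose $hr$ is harmonic, with $r$ rational and homogeneous and $\|\nabla r\|=1$. Then $B(h,r)=h(r-Tr)$. Lemma 5, with $p=x_1x_2x_3$, gives $r=r_0(y)+8r_1$ with $r_1$ integral. In particular $\|\nabla r_0\|=1$, and $\deg r=2n$ is even.

Write
$$hr=p\,\Phi(y)+8\sum_jx_jK_j(y).$$
Expanding the product shows that $\Phi\equiv r_0\pmod{64}$, and that
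$$K_1\equiv L_1\Phi\pmod 8\quad\text{on }y_2=0\text{ and on }y_3=0 .\tag{9}$$

Every parity component of a harmonic polynomial is harmonic. So
$$2p\Phi=U(pf),\qquad 2x_1K_1=U(x_1g),\qquad x_1L_1=U(x_1l),$$
where $f$, $g$ and $l=\sum l_iy_i$ are translation invariant. Here $\deg f=n$, the number $l_1$ is a unit, and $L_1=l_1y_1/3+l_2y_2+l_3y_3$.

Put $f_i=\partial f/\partial y_i$. Since $\partial_i\Phi=2x_i\,\partial\Phi/\partial y_i$, we have $\max_i\|f_i\|=1$. In particular $\|f\|\ge1$.

Restrict to $y_2=0$. In terms of $f$ and $g$, multiplication by $L_1$ sends $y_1^iy_3^j$, where $i+j=n$, to
$$\Big(\frac{l_1}3\,\frac{2i+3}{2j+1}\,y_1+l_3y_3\Big)y_1^iy_3^j=\Big(l+\frac{2l_1}3\,\frac{n-4j}{1+2j}\,y_1\Big)y_1^iy_3^j .$$
Restriction to $y_2=0$ is an isometry on translation invariant polynomials. So, with $\theta=(y_3-y_2)\,\partial/\partial y_3$, congruence (9) gives
$$g\equiv lf+\frac{2l_1}3(y_1-y_2)\,\frac{n-4\theta}{1+2\theta}f\pmod{16}.$$
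The operator $\theta$ is diagonal in the basis $(y_1-y_2)^i(y_3-y_2)^j$. Hence $(1+2\theta)^{-1}$ preserves integrality and is the identity modulo $2$.

The same congruence holds with the indices $2,3$ exchanged and with $\theta'=(y_2-y_3)\,\partial/\partial y_2$. Subtract the two, using $n-4\theta=n(1+2\theta)-(2n+4)\theta$:
$$(y_3-y_2)\,nf\equiv(2n+4)\Big[(y_1-y_2)\frac{\theta}{1+2\theta}f-(y_1-y_3)\frac{\theta'}{1+2\theta'}f\Big]\pmod8 .$$
The bracket is integral and $\|f\|\ge1$. This shows first that $2\mid n$, and then that $4\mid n$. Dividing by $4(y_3-y_2)$, we get
$$\tfrac n4f\equiv(y_1+y_2)f_3+(y_1+y_3)f_2\pmod2 .$$
The same argument applied to $K_2$ gives
$$\tfrac n4f\equiv(y_1+y_2)f_3+(y_2+y_3)f_1\pmod2 .$$

Put $a=y_1+y_3$ and $b=y_2+y_3$. The last two congruences give $bf_1+af_2\equiv0$. Euler's identity and $\sum f_i=0$ give $af_1+bf_2\equiv nf\equiv0$. Since $a^2+b^2\not\equiv0$, all $f_i$ vanish modulo $2$. This is a contradiction. ∎

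## 5. Degree at least four in $\mathbb R^3$

Here we use a local obstruction at a triple point of the nodal set on the sphere.

Let $\zeta=(x_1+ix_2)/(1+x_3)$ be the stereographic coordinate on $S^2$. Let $Y_N^j$, for $0\le j\le N$, be the standard spherical harmonic of degree $N$ and order $j$. Normalize it to equal $\zeta^j$ times a power series in $|\zeta|^2$ with constant term $1$. It is the restriction of a homogeneous harmonic polynomial over $\mathbb Q(i)$.

**Proposition 8.** Let $k\ge4$ and $u=\operatorname{Im}\sum_{j=3}^kc_jY_k^j$, where $c_3=1$. Set $c_j=0$ for $j>k$. If
$$c_4\ne0,\qquad\operatorname{Im}\big(35c_4^3-63c_4c_5+27c_6\big)\ne0,$$
then the corresponding element of $\mathcal H_k$ is rigid. In particular, $\operatorname{Im}(Y_k^3+2iY_k^4)$ is rigid.

*Proof.* Use the local coordinate $z=\zeta(1+c_4\zeta+c_5\zeta^2+\cdots)^{1/3}$. A spherical harmonic of degree $N$ satisfies $v_{z\bar z}+\Lambda\rho v=0$, where $\Lambda=N(N+1)$ and
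$$\rho=\frac{|\zeta'(z)|^2}{(1+|\zeta|^2)^2}=\sum\rho_{ab}z^a\bar z^b,\qquad\rho_{ba}=\overline{\rho_{ab}} .$$
We have $\sum_a\rho_{a0}z^a=\zeta'(z)$. Lagrange inversion gives
$$\rho_{00}=1,\qquad\rho_{10}=-\tfrac23c_4,\qquad\rho_{30}=-\tfrac4{81}\big(35c_4^3-63c_4c_5+27c_6\big).$$
So $\rho_{10}\ne0$ and $\operatorname{Im}\rho_{30}\ne0$.

Let $v\neq0$ be a real spherical harmonic of degree $N$ vanishing on $\{u=0\}$. Write $v=\operatorname{Im}W$, where $W=\sum_{j\ge\mu}b_jY_N^j$, $b_\mu\ne0$ and $\mu\ge1$. Then
$$W=b_\mu z^\mu e^{\mu\psi},\qquad\psi=\sum_{a\ge1,\,b\ge0}\psi_{ab}z^a\bar z^b .$$
With $\nu=-\Lambda/\mu$, the equation for $W$ becomes
$$z\psi_{z\bar z}+\mu(1+z\psi_z)\psi_{\bar z}=\nu z\rho .\tag{10}$$
The terms linear in $z$ give
$$\psi_{1b}=\frac{\nu\rho_{0,b-1}}{b(\mu+1)} .\tag{11}$$
In particular $\psi_{11}$ is real.

Let $\psi^u$ be the corresponding series for $u$, for which $\mu=3$ and $N=k$. By the choice of $z$, all $\psi^u_{a0}$ vanish. So $\operatorname{Im}\psi^u=O(|z|^3)$. The nodal set of $u$ therefore contains three arcs
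$$\arg z+\operatorname{Im}\psi^u=2\pi l/3,\qquad l=0,1,2,$$
along which $\arg z=2\pi l/3+O(|z|^3)$.

Since $v$ vanishes on these arcs, $\arg z+\operatorname{Im}\psi$ is constant on each of them. Letting $z\to0$ shows that $b_\mu$ is real and that
$$\chi:=\operatorname{Im}(\psi-\psi^u)$$
vanishes on the arcs. The terms of orders one and two give $\psi_{10}=\psi_{20}=0$. Thus $\chi=O(|z|^3)$. Passing from the arcs to their tangent rays, we get
$$\chi(\tau e^{2\pi il/3})=O(\tau^6),\qquad l=0,1,2.\tag{12}$$

Equation (10) now gives
$$(\mu+2)\psi_{21}=\nu\rho_{10},\qquad(\mu+4)\psi_{41}+3\mu\psi_{30}\psi_{11}=\nu\rho_{30}.\tag{13}$$

The $\tau^3$ terms of (12) show that $\psi_{30}$ is real and that $\psi_{21}-\overline{\psi_{12}}$ has the same value for $v$ as for $u$. Summing the $\tau^5$ terms over $l$ shows that $\operatorname{Im}(\psi_{41}+\psi_{14})$ also has the same value for both. By (11) and (13), these two quantities are
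$$-\frac{\Lambda\rho_{10}}{2(\mu+1)(\mu+2)}\qquad\text{and}\qquad-\frac{3\Lambda\operatorname{Im}\rho_{30}}{4(\mu+1)(\mu+4)} .$$
Consequently
$$\frac{N(N+1)}{(\mu+1)(\mu+2)}=\frac{k(k+1)}{20},\qquad\frac{N(N+1)}{(\mu+1)(\mu+4)}=\frac{k(k+1)}{28}.$$
Dividing gives $\mu=3$, and then $N=k$.

Finally, $v-b_3u$ vanishes on $\{u=0\}$ and has order greater than $3$ at $z=0$. By what we have just proved, it is zero. ∎

This completes the proofs of Theorems 1 and 2.

## 6. Quadratic cones

For $n\ge1$, let $D_{n,\epsilon}(\lambda)$ be the determinant of $r\mapsto\Delta(q_\lambda r)$ on the space of polynomials $x^\epsilon\varphi(y)$ with $\varphi$ homogeneous of degree $n-1$. It is a form over $\mathbb Q$ of degree $\binom{n+d-2}{d-1}$. For example, $D_{1,\epsilon}=2\sum(1+2\epsilon_j)\lambda_j$. Write $\mathbf 0=(0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$.

**Proposition 9.** The forms $D_{n,\epsilon}$ are squarefree. They are pairwise coprime, except that $D_{1,\mathbf 1}=3D_{1,\mathbf 0}$.

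*Proof of Theorem 3.* Let $\mathcal E$ be the union of the singular loci of the hypersurfaces $D_{n,\epsilon}=0$ and of their pairwise intersections, omitting the exceptional pair. By Proposition 9, all these sets have codimension at least two.

By §2, $\dim V(q_\lambda)$ is the sum of the coranks of the maps defining the $D_{n,\epsilon}$. Corank at least two forces the gradient of the determinant to vanish. So outside $\mathcal E$ all coranks are at most one. At most one of them is nonzero, unless $\sum\lambda_j=0$. In that case exactly $D_{1,\mathbf 0}$ and $D_{1,\mathbf 1}$ vanish, which gives (1). ∎

The proof of Proposition 9 uses two known results.

**Niven's equations** ([AK, Theorem 1.2]; the form with fixed parity is proved in [G, §3]). For distinct real $a_1,\dots,a_d$, consider
$$\sum_{j=1}^d\frac{1+2\epsilon_j}{\xi_i-a_j}+\sum_{l\ne i}\frac4{\xi_i-\xi_l}=0,\qquad i=1,\dots,n .\tag{14}$$
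Locally in $a$, the real solutions form finitely many analytic branches. Suppose $\xi\in\mathbb R\setminus\{a_1,\dots,a_d\}$ and $D_{n,\epsilon}$ vanishes at $\lambda_j=1/(a_j-\xi)$. Then $\xi$ is a coordinate of one of these solutions.

**Lee's theorem** ([L, Theorem 1.4]). Consider the moduli space of pairs $(X,\omega)$, where $X$ is a compact Riemann surface of genus $g\ge1$ and $\omega$ is a meromorphic differential with all residues zero. The orders of the zeros and poles are prescribed, and the poles are labelled. Period coordinates make this space a complex orbifold of dimension $2g+z-1$, where $z$ is the number of zeros.

A connected component is *hyperelliptic* if each of its points has an involution $\sigma$ with $X/\sigma\cong\mathbb P^1$ and $\sigma^*\omega=-\omega$. The theorem says that such a component is uniquely determined by its ramification profile, the permutation of the poles induced by $\sigma$.

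The passage from Lamé functions to differentials without residues, used in Step 2 below, follows [EGMP].

*Proof of Proposition 9.* Write $D=D_{n,\epsilon}$.

We first recall the orthogonality argument of Brelot and Choquet. If $q_\lambda r$ is homogeneous and harmonic, it is orthogonal on the sphere to polynomials of lower degree. So $\int_{S^{d-1}}q_\lambda|r|^2=0$. Hence $D$ does not vanish at $\mathbf 1$, at a coordinate vector, or at a point whose coordinates all have imaginary parts of the same strict sign.

**Step 1: coordinate lines.** Fix an ordered pair $i\ne j$, and set all coordinates of $\lambda$ other than $\lambda_i,\lambda_j$ to zero. Order monomials by their degree in $y_i,y_j$. The map defining $D$ is then block triangular. Its diagonal blocks are the corresponding maps in the two variables $x_i,x_j$, of sizes $l=1,\dots,n$. The block of size $n$ occurs once.

Use the polar angle $\vartheta$ with $\tan\vartheta=x_j/x_i$. The block of size $l$ corresponds to the planar harmonic of degree $M=2l+\epsilon_i+\epsilon_j$ with angular part $\cos M\vartheta$ if $\epsilon_j=0$, and $\sin M\vartheta$ if $\epsilon_j=1$. This function has $l$ zeros in $(0,\pi/2)$. Through the relation $\lambda_i\cos^2\vartheta+\lambda_j\sin^2\vartheta=0$, they give all $l$ zeros of the block's determinant.

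So every zero of $D$ on this line has an angle in $(0,\pi/2)$. The smallest angle is
$$\vartheta_{ij}=\frac\pi2\cdot\frac{1+\epsilon_j}{2n+\epsilon_i+\epsilon_j},\tag{15}$$
and the corresponding zero is **simple**.

**Step 2: the components form one orbit.** Let $\Gamma$ be the group permuting the indices $j$ with $\epsilon_j=0$. It preserves $D$. We claim that it acts transitively on the irreducible components of $\{D=0\}\subset\mathbb P^{d-1}(\mathbb C)$.

Let $C=\{F=0\}$ be a component, of degree $e$. For distinct real $a_j$, consider the rational function
$$\xi\mapsto F\big((a_1-\xi)^{-1},\dots,(a_d-\xi)^{-1}\big).$$
By the nonvanishing statements above, it has a pole of order $e$ at each $a_j$, a zero of order exactly $e$ at infinity, and no nonreal zero. It therefore has a finite real zero, which is a coordinate of a solution of (14).

There are only finitely many branches. So, after relabelling, one branch $\xi(a)$ satisfies
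$$\big[(a_j-\xi_1(a))^{-1}\big]_{j=1}^d\in C\tag{16}$$
identically on a real open set, and hence on a complex open set of parameters $a$. The point (16) determines $a$ up to affine transformations. These points therefore form a family of dimension $d-2$, which is Zariski dense in $C$.

For these $a$ and for $c\in\mathbb C^*$, consider the hyperelliptic curve and differential
$$X:\ \eta^2=\prod_j(s-a_j),\qquad\omega=\frac{c\,ds}{\eta\,\prod_j(s-a_j)^{\epsilon_j}\prod_i(s-\xi_i)^2}.$$
The genus is $g=\lfloor(d-1)/2\rfloor\geq1$.

The differential has two double poles over each $\xi_i$, and (14) says exactly that their residues vanish. It also has a double pole at each branch point $a_j$ with $\epsilon_j=1$, where the residue vanishes because $\omega$ is anti-invariant. Its only zeros lie over $s=\infty$. There is one if $d$ is odd, and there are two if $d$ is even. In both cases the moduli space has dimension $d-1$.

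Our family also has $d-1$ moduli, namely $c$ and the branch points up to affine transformations. It therefore contains an open subset of a connected component $\mathcal K$. Having a hyperelliptic involution with the given action on zeros and poles is a closed analytic condition, so it holds throughout $\mathcal K$. The involution exchanges the two poles over each $\xi_i$ and fixes the other poles. By Lee's theorem, **$\mathcal K$ does not depend on $C$**.

For any point of $\mathcal K$, choose the coordinate on $X/\sigma$ so that the zeros lie over $\infty$ and the first pair of poles lies over $0$. The reciprocals of the $d$ finite branch points are then defined up to scaling and the action of $\Gamma$. This gives a holomorphic map
$$\Pi:\mathcal K\to\mathbb P^{d-1}/\Gamma .$$
By (16), $\Pi$ sends an open subset of $\mathcal K$ into the image of $C$. Since $\mathcal K$ is a connected orbifold, it sends all of $\mathcal K$ there. Moreover $\Pi(\mathcal K)$ is Zariski dense in the image of $C$. So all components have the same image in $\mathbb P^{d-1}/\Gamma$, which proves the claim.

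All components consequently have the same multiplicity in $D$. The simple zero from Step 1 shows that this multiplicity is one. Thus $D$ is squarefree.

**Step 3: recovering $(n,\epsilon)$ from a component.** Let $\vartheta(C)$ be the smallest angle of a point of $C$ on a coordinate line, over all ordered pairs $(i,j)$. Let $I(C)$ be the set of first indices of the pairs attaining this minimum.

The group $\Gamma$ is transitive on the components and fixes every $i$ with $\epsilon_i=1$. Hence (15) gives:

- If $\epsilon=\mathbf 0$, then $\pi/(2\vartheta(C))=2n$.
- If $\epsilon\ne\mathbf 0,\mathbf 1$, then $\pi/(2\vartheta(C))=2n+1$ and $I(C)=\{i:\epsilon_i=1\}$.
- If $\epsilon=\mathbf 1$, then $\pi/(2\vartheta(C))=n+1$ and $I(C)=\{1,\dots,d\}$.

So two of the forms can share a component only if they are $D_{n,\mathbf 0}$ and $D_{n',\mathbf 1}$ with $2n=n'+1$. By Step 2, $D_{n',\mathbf 1}$ is irreducible, because its group $\Gamma$ is trivial. It is also symmetric in $\lambda$. Step 2, applied to $D_{n,\mathbf 0}$, then shows that the two forms are proportional. Comparing degrees gives $n=n'$, and hence $n=1$. ∎
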